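# Canards in a bottleneck: an elementary proof and a corrected rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iuorio, Jankowiak, Szmolyan and Wolfram described the stationary pedestrian flows through a bottleneck as the diffusion $\varepsilon$ tends to zero. Their proof uses Fenichel theory and the blow-up analysis of a folded saddle. We give a short proof using only calculus and basic facts about scalar differential equations. One argument covers all eight of their parameter regions. In the four canard regions we obtain their Hausdorff bound $O(\varepsilon^{1/2})$. In the other four we show that the stated Hausdorff bound $O(\varepsilon)$ fails by a logarithm: the exact order is $\varepsilon\log(1/\varepsilon)$, and $O(\varepsilon)$ holds away from the corner of the singular orbit.

## 1. The problem and previous results

Let $k\in C^2([0,1])$ be positive, with a unique global minimum at $x^*\in(0,1)$ and $k''(x^*)>0$. The boundary value problem of [1] is
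$$
(kj)'=0,\qquad j=-\varepsilon\rho'+\rho(1-\rho),\qquad j(0)=\alpha(1-\rho(0)),\qquad j(1)=\beta\rho(1).
$$
In terms of the unknown constant flux $J=kj$, it reads
$$
\varepsilon\rho'=\rho(1-\rho)-\frac Jk,\qquad \rho(0)=1-\frac{J}{\alpha k(0)},\qquad \rho(1)=\frac{J}{\beta k(1)}. \tag{1}
$$
The orbit of a solution is $\Gamma_\varepsilon=\{(J/k(x),\,x,\,\rho(x)):0\le x\le1\}$. We write $d_H$ for Hausdorff distance.

The main theorem of [1] (Theorem 1; we quote the arXiv version) concerns eight regions $\mathcal G_1,\dots,\mathcal G_8$ of parameters $(\alpha,\beta)\in(0,1)^2$ and a singular orbit $\Gamma$, recalled in Section 2. It states that (1) has a unique solution for small $\varepsilon$ and that $d_H(\Gamma_\varepsilon,\Gamma)=O(\varepsilon^\mu)$. Here $\mu=\frac12$ in $\mathcal G_3,\dots,\mathcal G_6$, and $\mu=1$ in the other regions.

The proof in [1] is the only one I know of. It intersects manifolds of orbits in $\mathbb R^3$, in three separate cases. It relies on Fenichel theory [4], on the blow-up theorem of Szmolyan and Wechselberger [5, Theorem 4.1], and on the authors' analysis of monotone corridors [2].

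Existence and uniqueness for all $\varepsilon$ were proved by PDE methods in [2], following Burger and Pietschmann [3], whose one-dimensional results treat constant $k$. The same limiting fluxes and bulk profiles occur for inhomogeneous exclusion processes [6, 7].

## 2. Statement

Put
$$
\alpha_c=\tfrac12\Big(1-\sqrt{1-k(x^*)/k(0)}\Big),\qquad \beta_c=\tfrac12\Big(1-\sqrt{1-k(x^*)/k(1)}\Big).
$$
The eight regions fall into three phases. Each phase has a limiting flux $J_0$ and a limiting density $\frac12+u$, where
$$
u(x)^2=\frac14-\frac{J_0}{k(x)}.
$$
We write $u_0=u(0)$ and $u_1=u(1)$.

| Phase | Parameters | $J_0$ | Sign of $u(x)$ | Contains |
|---|---|---|---|---|
| L (low density) | $\alpha<\alpha_c,\ \beta>\frac12+u_1$ | $k(0)\alpha(1-\alpha)$ | negative | $\mathcal G_1,\mathcal G_2$ |
| C (canard) | $\alpha>\alpha_c,\ \beta>\beta_c$ | $k(x^*)/4$ | that of $x^*-x$ | $\mathcal G_3,\dots,\mathcal G_6$ |
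| H (high density) | $\beta<\beta_c,\ \alpha>\frac12-u_0$ | $k(1)\beta(1-\beta)$ | positive | $\mathcal G_7,\mathcal G_8$ |

In the notation of [1], $\alpha_c=\rho_c^0$ and $\beta_c=1-\rho_c^1$. Also $\frac12+u_1=\rho^*(\alpha)$ in L, and $\frac12+u_0=\rho_*(\beta)$ in H.

The boundary values of $\rho-\frac12$ that correspond to the flux $J_0$ are
$$
a=\frac12-\frac{J_0}{\alpha k(0)},\qquad b=\frac{J_0}{\beta k(1)}-\frac12 .
$$
Let $G\subset\mathbb R^2$ consist of the segment from $(0,a)$ to $(0,u_0)$, the graph of $u$, and the segment from $(1,u_1)$ to $(1,b)$. The singular orbit of [1] is
$$
\Gamma=\Phi(G),\qquad \Phi(x,y)=\big(J_0/k(x),\,x,\,\tfrac12+y\big).
$$
The segments are the boundary layers. The regions $\mathcal G_i$ are obtained by cutting the phases along the curves where a layer disappears. In particular, $b\ne u_1$ in $\mathcal G_1,\mathcal G_2$, and $a\neq u_0$ in $\mathcal G_7,\mathcal G_8$. A *corner* is a point where a segment of positive length meets the graph of $u$, or the image of such a point under $\Phi$.

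We compare the solution with the explicit function
$$
v(x)=u(x)\,A\Big(\frac x\varepsilon\Big)\,B\Big(\frac{1-x}\varepsilon\Big),
$$
where, for $t\ge0$,
$$
A(t)=\frac{1+pe^{-2u_0t}}{1-pe^{-2u_0t}},\quad p=\frac{a-u_0}{a+u_0},\qquad\quad
B(t)=\frac{1+qe^{2u_1t}}{1-qe^{2u_1t}},\quad q=\frac{b-u_1}{b+u_1}.
$$
Step 2 below shows that these are well defined. Constants may depend on $k,\alpha,\beta$, but not on $x$ or $\varepsilon$.

**Theorem.** *Fix $(\alpha,\beta)$ in one of the three phases. Let $\mu=1$ in L and H, and $\mu=\frac12$ in C.*

**(a)** *For every $\varepsilon>0$, problem (1) has exactly one solution, and $0<\rho<1$.*

*For small $\varepsilon$ the following hold.*

**(b)** *$J=J_0+O(\varepsilon)$ and $\max_{[0,1]}|\rho-\frac12-v|=O(\varepsilon^\mu)$.*

**(c)** *$d_H(\Gamma_\varepsilon,\Gamma)$ is $O(\varepsilon^{1/2})$ in C, and $O(\varepsilon\log\frac1\varepsilon)$ in L and H. Outside any fixed neighbourhood of the corners, every point of either curve is within $O(\varepsilon^\mu)$ of the other curve.*

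**(d)** *In $\mathcal G_1,\mathcal G_2,\mathcal G_7,\mathcal G_8$ we have $d_H(\Gamma_\varepsilon,\Gamma)\ge c\,\varepsilon\log\frac1\varepsilon$ for some $c>0$.*

**What is new.** The main contribution is the proof, which uses no invariant manifolds, no blow-up and no result of [1] or [2]. Parts (a) and (c) give every assertion of the theorem of [1] except the literal bound $d_H=O(\varepsilon)$. That bound is false by (d), and (c) is its sharp replacement. Part (b) has the exponents claimed in [1] in all regions. It is stronger than (c), since it also resolves the boundary layers and gives the flux to $O(\varepsilon)$ in the canard phase.

The idea is simple. A sign argument gives $J-J_0=O(\varepsilon)$. At an interior maximum of $|\rho-\frac12-v|$ the derivative vanishes, so the equation gives $(\rho-\frac12)^2-v^2=O(\varepsilon)$. Both exponents come from factoring this difference of squares.

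The ingredients are classical. The function $v$ is a multiplicative composite expansion [8], and differential inequalities are a standard tool in singular perturbations [9]. Our flux estimate is analogous to Barta's eigenvalue bound by a trial function [10]. A crossing argument like ours is used in [2] to show that $J$ increases with $\alpha$ and $\beta$.

## 3. Proof

We use one observation repeatedly.

**Crossing principle.** *Let $f\in C^1([s,t])$ satisfy $f'>0$ at each of its zeros. If $f(s)>0$, then $f>0$ on $[s,t]$. If $f(t)<0$, then $f<0$ on $[s,t]$.*

Otherwise we would have $f'\le0$ at the first zero, respectively the last zero.

### Step 1. Existence and uniqueness

For a given $J$, solve
$$
\varepsilon\rho'=\max\{\rho(1-\rho),0\}-\frac Jk,\qquad \rho(0)=1-\frac{J}{\alpha k(0)}.
$$
The right side is globally Lipschitz in $\rho$. So the solution exists on $[0,1]$ and depends continuously on $J$.

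For $J=0$ the solution is $\rho\equiv1$. For $J=\alpha k(0)$ it is $\rho(x)=-\frac J\varepsilon\int_0^x\frac{ds}{k(s)}$, so $\rho(1)<0$. Hence $\rho(1)=J/(\beta k(1))$ for some $J\in(0,\alpha k(0))$.

For this $J$ we have $\rho(0)<1$ and $\rho(1)>0$, and $\rho'<0$ wherever $\rho\in\{0,1\}$. The crossing principle for $1-\rho$ and $-\rho$ gives $0<\rho<1$. Thus $\rho$ solves (1).

Suppose two solutions $\rho,\tilde\rho$ of (1) have fluxes $J<\tilde J$. Then $f=\rho-\tilde\rho$ satisfies $f(0)>0>f(1)$, and $\varepsilon f'=(\tilde J-J)/k>0$ at its zeros. This contradicts the crossing principle. So any two solutions have the same flux, hence the same initial value, and they coincide. This proves (a).

### Step 2. The function $v$ is an approximate solution

We need two facts about the limit. Note that $u_0,u_1\neq0$ in every phase.

**(F1)** *$u\in C^1([0,1])$. For all small $\delta>0$: if $u(x)>\delta$, then $u>\delta$ on $[0,x]$, and if $u(x)<-\delta$, then $u<-\delta$ on $[x,1]$.*

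In L and H this is clear, because $u$ has no zero. In C the only zero is $x^*$, and $u^2=(k-k(x^*))/(4k)$ is $C^2$ with a nondegenerate minimum there. So for some $\kappa>0$, as $x\to x^*$,
$$
u\sim-\kappa(x-x^*),\qquad (u^2)'\sim2\kappa^2(x-x^*),\qquad u'=\frac{(u^2)'}{2u}\to-\kappa .
$$
Thus $u$ is $C^1$ and decreases near $x^*$. Elsewhere it is bounded away from zero and has the sign of $x^*-x$. This gives (F1).

**(F2)** *Either $a=u_0$, or both $u_0$ and $a+u_0$ are positive. Either $b=u_1$, or both $u_1$ and $b+u_1$ are negative.*

Indeed, $J_0/k=(\frac12-u)(\frac12+u)$ gives
$$
\alpha(a\pm u_0)=(\tfrac12\pm u_0)(\alpha-\tfrac12\pm u_0),\qquad
\beta(b\pm u_1)=(\tfrac12\mp u_1)(\tfrac12\pm u_1-\beta).
$$
In L we have $u_0=\alpha-\frac12$, while in C and H we have $u_0>0$ and $\alpha>\frac12-u_0$. In H we have $u_1=\frac12-\beta$, while in L and C we have $u_1<0$ and $\beta>\frac12+u_1$. This gives (F2).

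By (F2), either $A\equiv1$, or $u_0>0$ and $p<1$. Likewise either $B\equiv1$, or $u_1<0$ and $q<1$. So $A$ and $B$ are well defined and monotone, and $A-1$ and $B-1$ are $O(e^{-\lambda t})$ for some $\lambda>0$. Directly from the formulas,
$$
A'=u_0(1-A^2),\quad u_0A(0)=a,\qquad B'=-u_1(1-B^2),\quad u_1B(0)=b.
$$

On $[0,\frac12]$, the terms $B-1$ and $B'$ are exponentially small in $1/\varepsilon$. Therefore
$$
\varepsilon v'+v^2-u^2=u\,(u_0-u)\big(1-A(x/\varepsilon)^2\big)+O(\varepsilon)=O(xe^{-\lambda x/\varepsilon})+O(\varepsilon)=O(\varepsilon).
$$
On $[\frac12,1]$ the same computation holds with $u_1,B,1-x$ in place of $u_0,A,x$. Hence
$$
\varepsilon v'=u^2-v^2+O(\varepsilon),\qquad v(0)=a+O(\varepsilon),\qquad v(1)=b+O(\varepsilon). \tag{2}
$$

### Step 3. The flux

Put $w=\rho-\frac12$ and $D=J-J_0$. Problem (1) becomes
$$
\varepsilon w'=u^2-w^2-\frac Dk,\qquad w(0)=a-\frac D{\alpha k(0)},\qquad w(1)=b+\frac D{\beta k(1)}. \tag{3}
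$$
By (2), the error $z=w-v$ satisfies
$$
\varepsilon z'+(w+v)z=-\frac Dk+O(\varepsilon),\qquad z(0)=-\frac D{\alpha k(0)}+O(\varepsilon),\qquad z(1)=\frac D{\beta k(1)}+O(\varepsilon).
$$
Let $M$ be a sufficiently large constant. If $D<-M\varepsilon$, then $z(0)>0>z(1)$, and $z'>0$ at every zero of $z$. This contradicts the crossing principle. If $D>M\varepsilon$, the same applies to $-z$. Hence $D=O(\varepsilon)$, and
$$
\varepsilon z'+(w+v)z=O(\varepsilon),\qquad z(0)=O(\varepsilon),\qquad z(1)=O(\varepsilon). \tag{4}
$$

### Step 4. The profile

Fix $T>0$ such that $A,B\ge\frac12$ on $[T,\infty)$, and let $I=(T\varepsilon,1-T\varepsilon)$. On $I$, the function $v$ has the sign of $u$, and $|v|\ge|u|/4$. Since $w+v$ is bounded, Gronwall's inequality applied to (4) from each endpoint gives
$$
z=O(\varepsilon)\quad\text{on }[0,1]\setminus I. \tag{5}
$$

Let $\delta=K\sqrt\varepsilon$, with the constant $K>0$ chosen so that $|D|/k\le\delta^2$.

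*Claim. If $x\in I$ and $|u(x)|>\delta$, then $w(x)$ has the sign of $u(x)$.*

By (3), $w'>0$ at every zero of $w$ at which $|u|>\delta$. Suppose $u(x)>\delta$. Then $u>\delta$ on $[0,x]$ by (F1). In particular $u_0>0$, so (5) gives $w(T\varepsilon)=u_0A(T)+O(\varepsilon)>0$. The crossing principle on $[T\varepsilon,x]$ gives $w(x)>0$.

If $u(x)<-\delta$, then likewise $u<-\delta$ on $[x,1]$ and $w(1-T\varepsilon)=u_1B(T)+O(\varepsilon)<0$. The crossing principle on $[x,1-T\varepsilon]$ gives $w(x)<0$. This proves the claim.

Now let $x$ maximise $|z|$ on $[0,1]$. If $x\notin I$, we are done by (5). Otherwise $z'(x)=0$, so (4) gives, at $x$,
$$
(w+v)z=w^2-v^2=O(\varepsilon).
$$

- If $|u(x)|>\delta$, the claim gives $|w+v|\ge|v|\ge|u|/4$ at $x$. So $z(x)=O(\varepsilon/|u(x)|)$. This is $O(\varepsilon)$ in L and H, and $O(\sqrt\varepsilon)$ in C.
- If $|u(x)|\le\delta$, which for small $\varepsilon$ can happen only in C, then $v(x)=O(\sqrt\varepsilon)$. Hence $w(x)^2=O(\varepsilon)$, and $z(x)=O(\sqrt\varepsilon)$.

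This proves (b).

### Step 5. Hausdorff distance

The map $\Phi$ is bi-Lipschitz onto its image. By (b), it suffices to compare the graph of $v$ with $G$. Let $\ell=\lambda^{-1}\varepsilon\log\frac1\varepsilon$.

On $[\ell,1-\ell]$ we have $v=u+O(\varepsilon)$, and this extends to any endpoint without a layer. If there is a layer at $0$, then
$$
(x,v(x))=\big(0,\,u_0A(x/\varepsilon)\big)+O(x+\varepsilon)\qquad(0\le x\le\ell). \tag{6}
$$
The points $(0,u_0A(x/\varepsilon))$ run along the entrance segment, from $(0,a)$ to within $O(\varepsilon)$ of the corner $(0,u_0)$. The same holds for a layer at $1$.

Thus every point of the graph of $v$ is matched with a point of $G$ at distance $O(\ell)$. The unmatched points of $G$ lie within $O(\ell)$ of a corner, and so within $O(\ell)$ of a matched point. Hence $d_H(\Gamma_\varepsilon,\Gamma)=O(\varepsilon^\mu+\ell)$.

Outside a fixed neighbourhood of the corners, $x/\varepsilon$ is bounded in (6), because $A(t)\to1$. There the matching error is $O(\varepsilon)$. This proves (c).

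### Step 6. The logarithm is necessary

In $\mathcal G_7$ and $\mathcal G_8$ we have $u_0>0$, $p\ne0$ and $B\equiv1$. Put
$$
x_\varepsilon=\frac{\varepsilon}{4u_0}\log\frac1\varepsilon .
$$
Then $A(x_\varepsilon/\varepsilon)=1+2p\sqrt\varepsilon+O(\varepsilon)$, so (b) gives
$$
w(x_\varepsilon)-u(x_\varepsilon)=2pu_0\sqrt\varepsilon+O(\varepsilon).
$$
Since $u$ is Lipschitz, the point $(x_\varepsilon,w(x_\varepsilon))$ is at distance at least $c'\sqrt\varepsilon$ from the graph of $u$, for some $c'>0$. Its distance from the lines $x=0$ and $x=1$, which contain the rest of $G$, is at least $x_\varepsilon$. Including the $j$-coordinate can only increase distances. Hence $d_H(\Gamma_\varepsilon,\Gamma)\ge x_\varepsilon$ for small $\varepsilon$.

In $\mathcal G_1$ and $\mathcal G_2$ we have $u_1<0$, $q\neq0$ and $A\equiv1$. The same argument applies at $1-\frac{\varepsilon}{4|u_1|}\log\frac1\varepsilon$. This proves (d). ∎

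## 4. Degenerate bottlenecks

The hypothesis $k''(x^*)>0$ was used only to verify (F1). Suppose instead that
$$
k(x)-k(x^*)=(x-x^*)^{2m}h(x)
$$
for an integer $m\ge1$ and a positive $h\in C^1([0,1])$. In phase C we then have $u=-\frac12\operatorname{sgn}(x-x^*)\,|x-x^*|^m\sqrt{h/k}$. This function is $C^1$ and decreases near $x^*$, so (F1) holds and the theorem remains true as stated.

The case $m=3$ includes the super-Gaussian corridor computed numerically in [1, Section 3]. Its minimum is degenerate, so it lies outside the hypotheses of the theorem of [1].
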